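\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Free energy fluctuations and selection of a memory\\ in the retrieval phase of Hopfield models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
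We study Hopfield models with $N$ spins and $M\sim dN$ binary patterns at low temperature. For the classical model and a class of generalized models, we prove that the variance of the log partition function is of exact order $N/\log N$ throughout the retrieval phase, and that independent samples from the Gibbs measure retrieve the same patterns. Replica symmetry is not assumed. For the classical model at any temperature below $1$ and small positive load $d$, we prove that the fluctuations converge to a Gumbel distribution with an explicit scale, and that a single memory carries asymptotically all of the Gibbs mass.
\end{abstract}

\section{Introduction}

The Hopfield model \cite{Hop} is the basic mean-field model of associative memory. It stores $M$ patterns $J_1,\dots,J_M\in\{\pm1\}^N$, the rows of a matrix $J$ of independent uniform signs, in the interactions of $N$ Ising spins. The overlap of a configuration $\tau\in\{\pm1\}^N$ with the $a$-th pattern is $m_a(\tau)=J_a\cdot\tau/N$. For an even function $\psi$ we put
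\begin{equation}\label{eq:model}
 H(\tau)=\sum_{a=1}^M\psi\big(\sqrt N m_a(\tau)\big),\qquad Z=2^{-N}\sum_\tau e^{H(\tau)},\qquad L=\log Z,
\end{equation}
and we assume that $M/N\to d\in(0,\infty)$. The classical model at inverse temperature $\beta$ has $\psi(x)=\beta x^2/2$. Other choices of $\psi$ come from summing over the hidden units of a restricted Boltzmann machine \cite{BGST}.

Amit, Gutfreund, and Sompolinsky \cite{AGS} predicted three equilibrium phases for the classical model: a paramagnetic phase, a spin glass phase, and a retrieval phase in which $\tau$ has a macroscopic overlap with a pattern. The limit of the free energy $L/N$ is now known in all of them \cite{ABCHIM}. In the paramagnetic phase, $L$ has Gaussian fluctuations of order one \cite{ST,CKT}. Choo and Lee \cite{CL} recently extended this to generalized models with general patterns and spins.

The model works as a memory only in the retrieval phase, and much less is known about fluctuations there. Each pattern gives rise to its own pair of states, and all these states have the same free energy to leading order. How the Gibbs mass is shared among them, and how $L$ fluctuates, are therefore two parts of one question. Bovier and Mason \cite{BM} proved that one pair of states dominates when $M^2\log M=o(N)$. To our knowledge, for $M$ proportional to $N$ neither the order of the fluctuations nor the distribution of the mass has been determined.

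\subsection{Main contributions}

The picture that we establish is the following. The log partition function of each retrieval state fluctuates on the scale $\sqrt N$, different states fluctuate almost independently, and $L$ behaves like the largest of these $M$ variables.

Our first main result (Theorem \ref{thm:order}) shows that $\Var L$ is of order $N/\log N$ in the entire retrieval phase. The second (Theorem \ref{thm:select}) shows that the disorder, rather than thermal noise, decides which patterns are retrieved. These two results use no information about the limiting free energy. They apply also where replica symmetry is broken, and they would apply to mixtures of several patterns. Our third main result (Theorem \ref{thm:gumbel}) identifies the limit law at small load as a Gumbel distribution and computes its scale.

The upper bound on the variance follows from a noise sensitivity estimate that uses only the symmetries of the model and the positivity of the correlation matrix. The lower bound and the selection result both follow from one integration by parts. It is taken along a vector field that dilates the overlaps of the other patterns with the retrieved one. For the limit law, we compare all $M$ retrieval states at once with independent Gaussian variables.

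\subsection{Main results}

We write $\la\cdot\ra$ for the Gibbs average and $\tau^1,\tau^2$ for independent samples from the Gibbs measure.

\begin{assum}\label{ass}
The function $\psi$ is even and $C^3$, $\psi(0)=0$, $\psi'''$ is bounded, and $\lambda\le\psi''\le\Lambda$ for some constants $0<\lambda\le\Lambda<\infty$.
\end{assum}

This covers the classical model for every $\beta>0$. It also covers $\psi(x)=\beta sx^2/2+\log\cosh(\sqrt{\beta(1-s)}\,x)$ for $0<s\le1$, which corresponds to the Gaussian--Rademacher hidden units of \cite{BGST,CL}. (Our $\beta$ is the $\beta^2$ of \cite{CL}.)

\begin{defn}[Retrieval phase]
The model is in the retrieval phase if, for some $\epsilon>0$,
\[ \liminf_{N\to\infty}\E\big\la\one(\max_a|m_a|>\epsilon)\big\ra>0 .\]
\end{defn}

\begin{thm}\label{thm:order}
Suppose that Assumption \ref{ass} holds, and let $d>0$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $\Var L\le CN/\log N$.
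\item[(ii)] For every $\epsilon>0$ there is a constant $C$ such that, for all $x\in\R$ and $h\ge1$,
\[ \E\Big[\one(x\le L\le x+h)\,\big\la\one(\max_a|m_a|>\epsilon)\big\ra\Big]\le Ch\sqrt{\frac{\log N}{N}} .\]
\end{enumerate}
In particular, at every point of the retrieval phase there are $c,C>0$ such that, for large $N$,
\[ c\,\frac{N}{\log N}\le\Var L\le C\,\frac{N}{\log N}.\]
\end{thm}

\begin{thm}\label{thm:select}
Suppose that Assumption \ref{ass} holds, and let $d>0$. For every $\epsilon>0$ there are $\epsilon',C>0$ such that
\[ \E\big\la\one\big(|m_a(\tau^1)|>\epsilon\text{ and }|m_a(\tau^2)|<\epsilon'\text{ for some }a\big)\big\ra\le C\sqrt{\frac{\log N}{N}} .\]
\end{thm}

We now turn to the classical model. For $\beta>1$, let $\mu_*$ be the positive solution of $\mu_*=\tanh\beta\mu_*$. With $g$ a standard Gaussian variable, the equations of \cite{AGS} are
\begin{equation}\label{eq:AGS}
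 \mu=\E\tanh(\beta\mu+\sqrt p\,g),\qquad q=\E\tanh^2(\beta\mu+\sqrt p\,g),\qquad p=\frac{d\beta^2q}{(1-\beta(1-q))^2}.
\end{equation}

\begin{thm}\label{thm:gumbel}
Let $\psi(x)=\beta x^2/2$ with $\beta>1$. There is $d_0(\beta)>0$ such that the following holds for $0<d<d_0(\beta)$. The system \eqref{eq:AGS} has a unique solution near $(\mu_*,\mu_*^2,0)$, and
\begin{equation}\label{eq:sigma}
 \sigma^2:=\Var\big(\log\cosh(\beta\mu+\sqrt p\,g)\big)-\frac{pq}{2}
\end{equation}
is positive. As $N\to\infty$,
\[ \frac{\sqrt{2\log N}}{\sigma\sqrt N}\,(L-\E L)\implies\mathcal G-\gamma,\qquad \Var L=(1+o(1))\frac{\pi^2\sigma^2}{12}\,\frac{N}{\log N},\]
where $\P(\mathcal G\le x)=\exp(-e^{-x})$ and $\gamma$ is Euler's constant. Moreover,
\begin{equation}\label{eq:one}
 \E\max_a\big\la\one(|m_a|>\mu_*/2)\big\ra\ge1-C\sqrt{\frac{\log N}{N}} .
\end{equation}
\end{thm}

\begin{rmk}
The retrieval phase above is the equilibrium one. It does not include the larger region where the memories are only metastable. We determine the order of the fluctuations in all of this phase, but the limit law only under Condition \ref{cond}, which we verify for small $d$. In the spin glass phase we obtain only the upper bound in Theorem \ref{thm:order}(i).
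\end{rmk}

\subsection{Related works}

The thermodynamic limit of the Hopfield model at all temperatures was established in \cite{ABCHIM,BD}, and for Gaussian patterns in \cite{CCM}. Fluctuations at high temperature are treated in \cite{ST,CKT,CL}, and those of symmetric perceptron models up to the critical point in \cite{DGHL}. For the zero-field Sherrington--Kirkpatrick (SK) model at low temperature, the preprint \cite{OAI} obtains a variance of order $N^{1/3}$. Theorem \ref{thm:order} shows that retrieval produces much larger fluctuations.

The decomposition of the Gibbs measure into retrieval states at small load is due to Bovier, Gayrard, and Picco \cite{BGP}. The local convexity that we use for Theorem \ref{thm:gumbel} was discovered by Bovier and Gayrard \cite{BG}, and \eqref{eq:AGS} was justified for a single state in \cite{Tal98,BG98}. The relative weights of the states were studied by K\"ulske \cite{Kul} for fixed $M$. The closest earlier work is that of Bovier and Mason \cite{BM}, who analyzed these weights through order statistics when $M^2\log M=o(N)$.

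The bound $N/\log N$ is the superconcentration bound proved for the SK model by Chatterjee \cite{Cha}, and for non-Gaussian couplings by Chen and Lam \cite{ChL}. We follow Chatterjee in deducing it from noise sensitivity. Our proof of noise sensitivity is different, and is related to norm bounds for graph matrices \cite{AMP}. Lower bounds on fluctuations obtained by perturbing the disorder go back to Aizenman and Wehr \cite{AW}. The comparison of maxima in Section \ref{sec:gauss} follows the scheme of Chernozhukov, Chetverikov, and Kato \cite{CCK}. The expression of a variance through the overlaps of correlated systems appears in \cite{Cha,CDP}.

\subsection{Organization of the paper}

Section \ref{sec:general} states the general results behind the theorems above, and Section \ref{sec:main} derives the theorems from them. Sections \ref{sec:graph}, \ref{sec:ibp}, and \ref{sec:gauss} contain the graph expansion, the integration by parts, and the Gaussian approximation. Section \ref{sec:tech} verifies Condition \ref{cond} and computes the order parameters.

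\subsection{Statement on AI use}

This paper, including its proofs, was written by an AI system.

\section{General results}\label{sec:general}

Constants $c,C$ may depend on $\psi$, $d$, and fixed parameters such as $\epsilon$, but not on $N$. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. We set
\[ r_N=\sqrt{\frac{\log N}{N}},\qquad K=\frac{\|J\|_{\rm op}^2}{N}\ge1,\qquad h_a=\frac{\psi'(\sqrt Nm_a)}{\sqrt N}.\]
All moments of $K$ are bounded, and $\P(K>K_0)\le e^{-cN}$ for some constant $K_0$ \cite[Theorem 4.4.5]{Ver}.

We regard functions of $J$ as functions on $[-1,1]^{M\times N}$ and write $\partial_{bi}=\partial/\partial J_{bi}$. Then
\begin{equation}\label{eq:basic}
 \sum_am_a^2\le K,\qquad |h_a|\le\Lambda|m_a|,\qquad \partial_{bi}H=h_b\tau_i,\qquad |\partial_{bi}^2H|\le\frac{\Lambda}{N}.
\end{equation}
Moving one entry $J_{bi}$ within $[-1,1]$ changes $m_b$ by at most $2/N$ and $H$ by $O(1)$. It therefore changes the Gibbs weights, and also $K$, by bounded factors. We call this \emph{stability}.

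For an entry $e=(b,i)$, let $D_ef=\frac12(f|_{J_e=1}-f|_{J_e=-1})$. Then
\begin{equation}\label{eq:ibp}
 \E[J_ef]=\E[D_ef],\qquad |D_ef-\partial_ef|\le C\sup_{J_e\in[-1,1]}|\partial_e^2f| .
\end{equation}
A \emph{$t$-correlated copy} $J'$ of $J$ is obtained by independently keeping each entry with probability $t$ and resampling it otherwise. We write $T_tf(J)=\E[f(J')\mid J]$.

We will use Talagrand's inequality \cite[Chapter 4]{Led}: a convex $\ell$-Lipschitz function of independent, uniformly bounded random vectors deviates from its mean by $x\ell$ with probability at most $Ce^{-cx^2}$. The function $L$ is convex and $|\nabla L|^2\le\Lambda^2NK$. Applying the inequality to the supremum of the tangent planes of $L$ at points of $\{K\le K_0\}$ gives
\begin{equation}\label{eq:conc}
 \P\big(|L-\E L|>x\sqrt N\big)\le Ce^{-cx^2}+e^{-cN}.
\end{equation}
Since $0\le L\le CN^2$, all moments of $(L-\E L)/\sqrt N$ are bounded.

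\subsection{Noise sensitivity from symmetry}

\begin{prop}\label{prop:chaos}
Let $Q(J)$ be a positive semidefinite $N\times N$ matrix of trace $N$. Suppose that $Q(O'JO)=O^TQ(J)O$ for all signed permutation matrices $O,O'$. If $J'$ is a $t$-correlated copy of $J$ with $t<1/4$, then
\[ \frac1{N^2}\E\tr\big(Q(J)Q(J')\big)\le\frac{1}{(1-4t)\sqrt{\min(M,N)}} .\]
\end{prop}

\subsection{Dilation along a pattern}

Fix a pattern $a$. For $b\ne a$ let $y_b=J_a\cdot J_b/N$, where the dependence on $a$ is suppressed, and define
\begin{equation}\label{eq:u}
 u_a(\tau)=m_a\sum_{b\ne a}y_bh_b .
\end{equation}
Since $|y|^2\le K$, we have $|u_a|\le\Lambda K|m_a|$. For $\delta>0$, fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\delta]$ and $\chi=1$ on $[2\delta,\infty)$. Below, $\Cov$ denotes the covariance under the Gibbs measure.

\begin{prop}\label{prop:ibp}
Under Assumption \ref{ass}, if $|\phi|,|\phi'|,|\phi''|\le A$, then
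\[ \Big|\sum_a\E\Big[\phi'(L)\la u_a\ra\la\chi(u_a)\ra+\phi(L)\Cov\big(\chi(u_a),u_a\big)\Big]\Big|\le CAr_N .\]
\end{prop}

The next lemma says that $u_a$ detects retrieval.

\begin{lem}\label{lem:pos}
Under Assumption \ref{ass}, let $\epsilon>0$ and $\delta=\lambda d\epsilon^2/4$. Then, for every $D$,
\[ \E\big\la\one(|m_a|>\epsilon\text{ and }u_a<2\delta\text{ for some }a)\big\ra=O(N^{-D}).\]
\end{lem}

\subsection{Gaussian approximation of the retrieval states}

Let $\psi(x)=\beta x^2/2$. Consider the measure on pairs $(z,\tau)\in\R^M\times\{\pm1\}^N$ with weight
\begin{equation}\label{eq:HS}
 2^{-N}\Big(\frac{\beta N}{2\pi}\Big)^{M/2}\exp\Big(-\frac{\beta N}{2}|z|^2+\beta z^TJ\tau\Big).
\end{equation}
Its total mass is $Z$. After normalization, $\tau$ follows the Gibbs measure and $z-m(\tau)$ is an independent centered Gaussian vector with covariance $I/(\beta N)$. The density of $z$ is proportional to $e^{-N\Phi}$, where
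\[ \Phi(z)=\frac\beta2|z|^2-\frac1N\sum_{i=1}^N\log\cosh\big(\beta(J^Tz)_i\big).\]

\begin{cond}\label{cond}
There are $\mu_0>0$, $0<\rho<\mu_0/4$, and $c>0$ with the following property. Let $B_a$ be the ball of radius $\rho$ around $\mu_0e_a$, and let $\mathcal E$ be the set of $z$ at distance more than $\rho/2$ from all the points $\pm\mu_0e_b$. With probability at least $1-e^{-cN}$, for every $a$,
\[ \nabla^2\Phi\succeq cI\ \text{ on }B_a,\qquad\int_{\mathcal E}e^{-N\Phi}\le e^{-cN}\int_{B_a}e^{-N\Phi}.\]
\end{cond}

\begin{lem}\label{lem:geom}
Let $\beta>1$ and let $\rho>0$ be small enough. Then Condition \ref{cond} holds with $\mu_0=\mu_*$ for all sufficiently small $d>0$.
\end{lem}

Let $L_a$ be the logarithm of the mass that \eqref{eq:HS} gives to $\{z\in B_a\}$, and let $\nu_a^J$ be the normalized restriction to this set. We need a two-system version of these states. Given $a,b$ and $t\in[0,1]$, let $J'$ have the same $a$-th row as $J$ and $t$-correlated entries in the other rows. Sample $(z',\tau')$ from $\nu_a^{J'}$ and, independently, $(z,\tau)$ from $\nu_b^J$. We write $\la\cdot\ra_{a,b,t}$ for the average and set $R=\tau\cdot\tau'/N$. With $z_\perp=(z_k)_{k\ne1}$, define
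\[ \mu_N=\E\la z_1\ra_{1,1,t},\qquad p_N(t)=\beta^2\E\la z_\perp\cdot z_\perp'\ra_{1,1,t},\qquad q_N(t)=\E\la R\ra_{1,1,t},\]
\[ \sigma_N^2=\int_0^1p_N(t)q_N(t)\,dt .\]
The Fourier expansion in the rows other than the first shows that $p_N$ and $q_N$ are nonnegative and nondecreasing in $t$.

\begin{thm}\label{thm:gauss}
Suppose that Condition \ref{cond} holds, and let $G_1,\dots,G_M$ be independent standard Gaussian variables. Then $0<\liminf\sigma_N\le\limsup\sigma_N<\infty$, and
\[ \sup_{x\in\R}\Big|\P(L\le x)-\P\Big(\E L_1+\sigma_N\sqrt N\max_aG_a\le x\Big)\Big|\le CN^{-1/25}.\]
\end{thm}

Given $\mu$ and $p$, define for $0\le s\le p$
\[ \Psi(s)=\E\big[\tanh(\beta\mu+g_1)\tanh(\beta\mu+g_2)\big],\]
where $(g_1,g_2)$ is a centered Gaussian vector with variances $p$ and covariance $s$. Gaussian interpolation gives
\begin{equation}\label{eq:Psi}
 0\le\Psi'\le1,\qquad\int_0^p\Psi(s)\,ds=\Var\big(\log\cosh(\beta\mu+\sqrt p\,g)\big).
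\end{equation}

\begin{prop}\label{prop:cavity}
Suppose that Condition \ref{cond} holds, and fix $t\in[0,1]$. Let $(\mu,q,p,q_t,p_t)$ be a limit point of $(\mu_N,q_N(1),p_N(1),q_N(t),p_N(t))$. Then $(\mu,q,p)$ solves \eqref{eq:AGS}, $|\mu-\mu_0|\le\rho$, $p\le\beta^2\rho^2$, and $0<1-\beta(1-q)\le1$. Moreover,
\[ p_t=\kappa tq_t,\qquad q_t=\Psi(tp_t),\qquad\text{where }\ \kappa=\frac{d\beta^2}{(1-\beta(1-q))^2}.\]
\end{prop}

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:order}(i)}

Let $W_k$ be the sum of the squared Fourier coefficients of $L$ of degree $k$, and put
\[ \Gamma(t)=\sum_e\|T_{\sqrt t}D_eL\|_2^2=\sum_{k\ge1}kW_kt^{k-1}.\]
By \eqref{eq:basic}, \eqref{eq:ibp}, and stability,
\[ D_{bi}L=\la h_b\tau_i\ra+\varepsilon_{bi},\qquad|\varepsilon_{bi}|\le C\big(\la m_b^2\ra+N^{-1}\big).\]
The patterns are exchangeable, so $\E\la m_b^2\ra\le\E K/M$. Thus $|\varepsilon_{bi}|\le C$ and $\E|\varepsilon_{bi}|\le C/N$. Together with \eqref{eq:basic}, this gives $\Gamma(1)\le CN$.

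Now take $t=1/8$. Hypercontractivity \cite[Chapter 9]{OD} gives
\[ \sum_e\|T_{\sqrt t}\,\varepsilon_e\|_2^2\le\sum_e\|\varepsilon_e\|_{9/8}^2\le CN^2N^{-16/9}=CN^{2/9}.\]
For the main term, let primes refer to a $t$-correlated copy of $J$ and a sample from its Gibbs measure, and let $R=\tau\cdot\tau'/N$. Then
\[ \sum_{b,i}\big\|T_{\sqrt t}\la h_b\tau_i\ra\big\|_2^2=N\,\E\la(h\cdot h')R\ra\le\Lambda^2N(\E KK')^{1/2}(\E\la R^2\ra)^{1/2}.\]
The matrix $Q=\la\tau\tau^T\ra$ satisfies the hypotheses of Proposition \ref{prop:chaos}, and $\la R^2\ra=N^{-2}\tr(Q(J)Q(J'))$. Hence $\Gamma(1/8)\le CN^{3/4}$. Splitting the sum at $k_0=(\log N)/10$, we obtain
\[ \Var L=\sum_{k\ge1}W_k\le8^{k_0}\Gamma(1/8)+\frac{\Gamma(1)}{k_0}\le CN^{0.96}+\frac{CN}{\log N}.\]
This proves (i). \qed

\subsection{Proof of Theorems \ref{thm:order}(ii) and \ref{thm:select}}

Take $\delta$ as in Lemma \ref{lem:pos}. Since $\chi$ is nondecreasing,
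\[ \Cov(\chi(u_a),u_a)=\tfrac12\big\la\big(\chi(u_a(\tau^1))-\chi(u_a(\tau^2))\big)\big(u_a(\tau^1)-u_a(\tau^2)\big)\big\ra\ge\delta\big\la\one(u_a(\tau^1)\ge2\delta,\ u_a(\tau^2)\le\delta)\big\ra .\]
Proposition \ref{prop:ibp} with $\phi=1$ gives
\begin{equation}\label{eq:cov}
 \sum_a\E\Cov(\chi(u_a),u_a)\le Cr_N .
\end{equation}
Put $\epsilon'=\delta/(\Lambda K_0)$. On $\{K\le K_0\}$, the bound $|m_a(\tau^2)|<\epsilon'$ implies $u_a(\tau^2)\le\delta$. By Lemma \ref{lem:pos}, $|m_a(\tau^1)|>\epsilon$ implies $u_a(\tau^1)\ge2\delta$ outside an event of probability $O(N^{-D})$. So \eqref{eq:cov} proves Theorem \ref{thm:select}.

Next, choose a nondecreasing $\phi$ with $\phi'\ge1$ on $[x,x+h]$ and $|\phi|,|\phi'|,|\phi''|\le Ch$. The covariances are nonnegative and
\[ \la u_a\chi(u_a)\ra=\la u_a\ra\la\chi(u_a)\ra+\Cov(\chi(u_a),u_a).\]
Therefore Proposition \ref{prop:ibp} and \eqref{eq:cov} give
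\[ \sum_a\E\big[\phi'(L)\la u_a\chi(u_a)\ra\big]\le Chr_N .\]
Since $u\chi(u)\ge2\delta\,\one(u\ge2\delta)$, Lemma \ref{lem:pos} yields Theorem \ref{thm:order}(ii).

Finally, suppose that $\E\la\one(\max_a|m_a|>\epsilon)\ra\ge\pi_0>0$. Apply (ii) with $h=\pi_0/(2Cr_N)$ and $x=\E L-h/2$. We get $\P(|L-\E L|>h/2)\ge\pi_0/2$, and so $\Var L\ge cN/\log N$. \qed

\subsection{Proof of Theorem \ref{thm:gumbel}}

Regard $q$ in \eqref{eq:AGS} as a function of $(\mu,p)$, and consider the map
\[ (\mu,p)\mapsto\Big(\mu-\E\tanh(\beta\mu+\sqrt p\,g),\ p-\frac{d\beta^2q}{(1-\beta(1-q))^2}\Big).\]
It is $C^1$ near $(\mu_*,0)$ in the half plane $p\ge0$. At $(\mu_*,0)$ and $d=0$, its Jacobian is triangular with diagonal entries $1-\beta(1-\mu_*^2)>0$ and $1$. So it is injective on $\{|\mu-\mu_*|\le\rho,\ 0\le p\le\beta^2\rho^2\}$ when $\rho$ and $d$ are small. Choose $\rho$, and then $d_0$, so that Lemma \ref{lem:geom} also applies and $\kappa<1$.

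By Proposition \ref{prop:cavity}, \eqref{eq:AGS} has exactly one solution in this set, and $(\mu_N,q_N(1),p_N(1))$ converges to it. By \eqref{eq:Psi}, the map $x\mapsto\Psi(\kappa t^2x)$ is a contraction of $[0,q]$. Hence $q_N(t)$ converges to its unique fixed point $q_t$, which is $C^1$ in $t$ and satisfies $q_t\ge\Psi(0)=\mu^2$.

Put $s_t=\kappa t^2q_t$, so that $s_0=0$, $s_1=p$, and $q_t=\Psi(s_t)$. Then
\[ \frac{d}{dt}\Big(\int_0^{s_t}\Psi(s)\,ds-\frac{s_tq_t}{2}\Big)=\frac{q_t^2}{2}\frac{d}{dt}\Big(\frac{s_t}{q_t}\Big)=\kappa tq_t^2 .\]
Dominated convergence and \eqref{eq:Psi} now give
\[ \sigma_N^2\to\int_0^1\kappa tq_t^2\,dt=\sigma^2,\qquad \sigma^2\ge\frac{\kappa\mu^4}{2}>0 .\]

Let $L^G=\E L_1+\sigma_N\sqrt N\max_aG_a$. Both $L$ and $L^G$ satisfy \eqref{eq:conc}. By Theorem \ref{thm:gauss}, their means are therefore within $2\sqrt N\log N$ of each other. Integrating the bound of that theorem over $|x-\E L^G|\le3\sqrt N\log N$, we find that the first two moments of $(L-\E L^G)/\sqrt N$ and $(L^G-\E L^G)/\sqrt N$ differ by $O(N^{-1/25}\log^2N)$. It is classical that $\sqrt{2\log M}(\max_aG_a-\E\max_aG_a)$ converges to $\mathcal G-\gamma$, together with its moments \cite{Pic}. Since $\Var\mathcal G=\pi^2/6$, the limit law and the variance asymptotics follow.

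It remains to prove \eqref{eq:one}. Sample $J$, and then $(z,\tau)$ from the normalized measure \eqref{eq:HS}. By Condition \ref{cond} and Lemma \ref{lem:conc} below, w.o.p. $z\in\pm B_a$ for some $a$ and $|z_k|\le N^{-1/5}$ for all $k\ne a$. Also $\max_k|z_k-m_k(\tau)|\le N^{-1/5}$ w.o.p. So w.o.p. exactly one overlap exceeds $\mu_*/2$ in absolute value, and all the others are at most $2N^{-1/5}$. Let $w_a$ be the Gibbs probability that this happens with index $a$. Theorem \ref{thm:select} gives $\E\sum_aw_a^2\ge1-Cr_N$. Since $\sum_aw_a^2\le\max_aw_a$, this proves \eqref{eq:one}. \qed

\section{Bipartite graph expansion}\label{sec:graph}

We prove Proposition \ref{prop:chaos}. Let $n=\min(M,N)$. Identify a set $S$ of entries of $J$ with a bipartite graph whose vertices are the rows and the columns, and let $\partial S$ be its set of vertices of odd degree. Expand
\[ Q(J)=\sum_SQ_S\prod_{e\in S}J_e ,\]
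where the coefficients $Q_S$ are symmetric matrices. Changing the sign of one row or one column of $J$ shows that
\begin{equation}\label{eq:parity}
 (Q_S)_{ij}=0\quad\text{unless}\quad\partial S=\{i\}\triangle\{j\}.
\end{equation}
Let $B$ be the part of $Q$ of degree $k$, and let $w_k=\E\|B\|_F^2$. Since $\E\tr(Q(J)Q(J'))=\sum_kt^kw_k$, it suffices to prove that
\begin{equation}\label{eq:wk}
 w_k\le4^kN^2/\sqrt n .
\end{equation}
If $2k+1\ge n$, this follows from $w_k\le\E\|Q\|_F^2\le N^2$. We therefore assume that $2k+1<n$.

Define a matrix $\mathbf A$ with rows indexed by pairs $(i,S)$ and columns by pairs $(j,U)$, where $i,j$ are columns of $J$ and $S,U$ are sets of entries. Set
\[ \mathbf A_{(i,S),(j,U)}=(Q_{S\cup U})_{ij}\quad\text{if }S\cap U=\emptyset\text{ and }|S|+|U|=k,\]
and set the other entries to zero. Then $\|\mathbf A\|_F^2=2^kw_k$.

Give the index $(i,S)$ the label $\partial S\triangle\{i\}$, and label the columns in the same way. By \eqref{eq:parity}, $\mathbf A$ is block diagonal with respect to the labels. A label has odd cardinality, so it is not empty. The label of a nonzero block has fewer than $n$ elements. Its orbit under permutations of the rows and of the columns of $J$ thus has at least $n$ members. Blocks in the same orbit have the same Frobenius norm, and hence
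\begin{equation}\label{eq:op}
 \|\mathbf A\|_{\rm op}^2\le\|\mathbf A\|_F^2/n .
\end{equation}

We next compute the Fourier coefficient of $B^2$ at a set $T$. It is the sum of $Q_{S_1\cup U}Q_{S_2\cup U}$ over partitions $T=S_1\sqcup S_2$ and sets $U$ disjoint from $T$ such that both unions have $k$ elements. Its $(i,l)$ entry is therefore
\[ \sum_{S_1\sqcup S_2=T}(\mathbf A\mathbf A^T)_{(i,S_1),(l,S_2)} .\]
This vanishes unless $|T|\le2k$, and then the sum has at most $4^k$ terms. By the Parseval identity, the Cauchy--Schwarz inequality, and \eqref{eq:op},
\[ \E\tr B^4\le4^k\|\mathbf A\mathbf A^T\|_F^2\le4^k\|\mathbf A\|_{\rm op}^2\|\mathbf A\|_F^2\le16^kw_k^2/n .\]
Finally, $Q$ is positive semidefinite with trace $N$, so
\[ w_k=\E\tr(QB)\le N\,\E\|B\|_{\rm op}\le N\big(16^kw_k^2/n\big)^{1/4}.\]
This is \eqref{eq:wk}. \qed

\section{Proof of Proposition \ref{prop:ibp} and Lemma \ref{lem:pos}}\label{sec:ibp}

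Set
\[ y_*=\max_{a\ne b}\frac{|J_a\cdot J_b|}{N},\qquad S_a=\sum_{b\ne a}(Ny_b^2-1).\]
Given $J_a$, the variables $\sqrt Ny_b$ are independent and sub-Gaussian with variance one. The inequalities of Hoeffding and Bernstein give
\begin{equation}\label{eq:ystar}
 \|y_*\|_2\le Cr_N,\qquad\big\|\max_a|S_a|\big\|_2\le CNr_N .
\end{equation}
They also show that w.o.p. $y_*\le N^{-1/4}$ and $|y|^2\ge3d/4$.

\begin{proof}[Proof of Proposition \ref{prop:ibp}]
Consider the vector field
\[ \mathcal V_a=\sum_{b\ne a}\sum_iy_bJ_{ai}\,\partial_{bi}.\]
For $b\neq a$ it satisfies $\mathcal V_am_a=0$, $\mathcal V_am_b=y_bm_a$, and $\mathcal V_ay_b=y_b$. Hence
\[ \mathcal V_aH=Nu_a,\qquad\mathcal V_au_a=u_a+m_a^2\sum_{b\ne a}y_b^2\psi''(\sqrt Nm_b),\qquad|\mathcal V_au_a|\le2\Lambda K .\]
Let $F_a=\phi(L)\la\chi(u_a)\ra$. Then
\begin{equation}\label{eq:VF}
 \mathcal V_aF_a=N\phi'(L)\la u_a\ra\la\chi(u_a)\ra+N\phi(L)\Cov(\chi(u_a),u_a)+\phi(L)\la\chi'(u_a)\mathcal V_au_a\ra .
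\end{equation}
The functions $\chi,\chi',\chi''$ vanish on $(-\infty,\delta]$, and $|u_a|\le\Lambda K|m_a|$. So
\begin{equation}\label{eq:chi}
 |\chi^{(j)}(u_a)|\le CK^2m_a^2,\qquad j=0,1,2 .
\end{equation}
By \eqref{eq:basic}, the sum over $a$ of the last term in \eqref{eq:VF} has expectation $O(A)$. It remains to show that $|\sum_a\E\mathcal V_aF_a|\le CANr_N$.

Apply \eqref{eq:ibp} with $e=(b,i)$ and $f=y_bJ_{ai}F_a$, and sum over $b\ne a$ and $i$. Since $\partial_{bi}y_b=J_{ai}/N$, we obtain
\begin{equation}\label{eq:stein}
 \big|\E[\mathcal V_aF_a]-\E[S_aF_a]\big|\le C\sum_{b\ne a}\sum_i\E\sup_{J_{bi}}\Big(\frac{|\partial_{bi}F_a|}{N}+|y_b|\,|\partial_{bi}^2F_a|\Big).
\end{equation}
By \eqref{eq:chi} we have $\sum_a|F_a|\le CAK^3$. So \eqref{eq:ystar} gives $\sum_a\E|S_aF_a|\le CANr_N$.

To bound the right side of \eqref{eq:stein}, note that
\[ \partial_{bi}u_a=\frac{m_a}{N}\big(J_{ai}h_b+y_b\tau_i\psi''\big),\qquad\partial_{bi}^2u_a=m_a\Big(\frac{2J_{ai}\tau_i\psi''}{N^2}+\frac{y_b\psi'''}{N^{3/2}}\Big).\]
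Both are $O(1/N)$. Write $[f,g]=\la fg\ra+\la f\ra\la g\ra$. From \eqref{eq:basic}, \eqref{eq:chi}, and stability,
\[ \sup_{J_{bi}}|\partial_{bi}F_a|\le CAK^2\big[m_a^2,\,|m_b|+N^{-1}\big],\qquad\sup_{J_{bi}}|\partial_{bi}^2F_a|\le CAK^2\big[m_a^2,\,m_b^2+N^{-1}\big].\]
In the second bound, terms such as $\la\chi|m_b|\ra\la|m_b|\ra$ are controlled by $[\chi,m_b^2]$.

For every configuration, $\sum_am_a^2\le K$ and $\sum_b|m_b|\le\sqrt{MK}$. The sum over $a$ of the right side of \eqref{eq:stein} is thus at most
\[ CA\,\E\big[K^4\big(\sqrt N+Ny_*+1\big)\big]\le CANr_N .\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
By a union bound, we may fix $a$. We construct a matrix $\tilde J$ with the law of $J$ in which every $y_b$ has the opposite sign. Keep the row $a$, and keep the rows with $y_b=0$. For each other $b$, let
\[ I_b=\{i:J_{ai}J_{bi}=\operatorname{sgn}y_b\},\qquad|I_b|=N(1+|y_b|)/2 .\]
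Flip the entries of $J_b$ on a uniformly chosen subset of $I_b$ of size $N|y_b|$, independently for different $b$. Given $J_a$, the vector $(J_{ai}\tilde J_{bi})_i$ is exchangeable, and its sum $-Ny_b$ has the same law as $Ny_b$. So it is uniform on $\{\pm1\}^N$, and $\tilde J$ has the law of $J$.

Fix $\tau$, and let tildes refer to $\tilde J$. We have $\sum_{i\in I_b}J_{bi}\tau_i=N(m_b+m_a\operatorname{sgn}y_b)/2$. Therefore
\[ \E[\tilde m_b\mid J]=m_b-\frac{2(|y_b|m_b+y_bm_a)}{1+|y_b|}=m_b-2y_bm_a+\varepsilon_b,\qquad|\varepsilon_b|\le2y_*(|m_b|+|y_b|).\]
Jensen's inequality and $\psi''\ge\lambda$ then give
\begin{equation}\label{eq:gain}
 \E[\tilde H(\tau)\mid J]\ge H(\tau)+2N\big(\lambda m_a^2|y|^2-u_a\big)-CNKy_* .
\end{equation}

Let $\mathcal B=\{\tau:|m_a|>\epsilon,\ u_a<2\delta\}$. W.o.p. we have $\lambda m_a^2|y|^2-u_a\ge\delta$ on $\mathcal B$ and $Ky_*=o(1)$. If $\mathcal B$ is not empty, Jensen's inequality for the Gibbs measure conditioned on $\mathcal B$ shows that
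\[ \tilde L\ge L+\log\la\one_{\mathcal B}\ra+\frac{\la(\tilde H-H)\one_{\mathcal B}\ra}{\la\one_{\mathcal B}\ra}.\]
With \eqref{eq:gain}, this gives, w.o.p.,
\[ \log\la\one_{\mathcal B}\ra\le\E[\tilde L\mid J]-L-2\delta N+o(N).\]
All moments of $(L-\E L)/\sqrt N$ are bounded, and by Jensen's inequality so are those of $(\E[\tilde L\mid J]-\E L)/\sqrt N$. Hence $|\E[\tilde L\mid J]-L|\le N^{3/4}$ w.o.p. We conclude that $\la\one_{\mathcal B}\ra\le e^{-\delta N}$ w.o.p.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Throughout this section Condition \ref{cond} is in force. Note that $|z|\le2\mu_0$ on each ball $B_a$.

\subsection{Concentration of overlaps}

\begin{lem}\label{lem:conc}
Let $X$ be one of $z_k$, $z_k'$, $|z|^2$, $z\cdot z'$, and $R$. For every $D$, uniformly in $a,b,k$ and $t$,
\[ \E\big\la\one\big(|X-\E\la X\ra_{a,b,t}|>N^{-1/5}\big)\big\ra_{a,b,t}=O(N^{-D}).\]
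The mean $\E\la X\ra_{a,b,t}$ vanishes for $X=z_k$ with $k\ne b$, for $X=z_k'$ with $k\ne a$, and for $X=R$ with $a\ne b$.
\end{lem}

\begin{proof}
Work on the event where the bounds of Condition \ref{cond} and $K\le K_0$ hold for both $J$ and $J'$. The law of $(z,z')$ is then $cN$-strongly log-concave on a convex set. By the Bakry--\'Emery criterion and the Herbst argument \cite[Chapter 5]{Led},
\begin{equation}\label{eq:herbst}
 0\le\log\la e^{\theta NX}\ra-\theta N\la X\ra\le C\theta^2N\qquad(\theta\in\R)
\end{equation}
whenever $X$ is a $C$-Lipschitz function of $(z,z')$. This also holds for $X=R$. Indeed, given $(z,z')$, the variables $\tau_i\tau_i'$ are independent, and the conditional mean of $R$ is
\[ \frac1N\sum_i\tanh\big(\beta(J^Tz)_i\big)\tanh\big(\beta(J'^Tz')_i\big),\]
which is $C$-Lipschitz. Thus, except on a set of mass $e^{-c\sqrt N}$, we have $|X-\la X\ra|\le N^{-1/4}$.

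Let $\mathcal L(\theta)$ be the log partition function of the two systems with the extra weight $e^{\theta NX}$. Then $\log\la e^{\theta NX}\ra=\mathcal L(\theta)-\mathcal L(0)$. By \eqref{eq:HS}, $\mathcal L(\theta)$ is a convex, $C\sqrt N$-Lipschitz function of the independent pairs $(J_e,J_e')$. So it is within $\sqrt N\log N$ of its mean w.o.p. Taking $\theta=N^{-1/4}$ in \eqref{eq:herbst}, we see that w.o.p. $\la X\ra$ is within $CN^{-1/4}\log N$ of a deterministic number. Since $X$ is bounded, the first claim follows.

For the second claim, change the sign of the row $k$ in both $J$ and $J'$. This preserves their joint law. In a state with index different from $k$, it changes the sign of $z_k$ and leaves $\tau$ unchanged. In the state with index $k$, it changes the sign of $\tau$. The stated means therefore vanish.
\end{proof}

\subsection{Covariance representation}

Let $\la\cdot\ra_a$ denote the average under $\nu_a^J$. We have $\partial_{ki}L_a=\beta\la z_k\tau_i\ra_a$, and moving one entry of $J$ changes $\nu_a^J$ by a bounded factor. So
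\begin{equation}\label{eq:DL}
 |D_{ki}L_a|\le C\la|z_k|\ra_a,\qquad\big|D_{ki}L_a-\beta\la z_k\tau_i\ra_a\big|\le C\la z_k^2\ra_a,\qquad\sum_e(D_eL_a)^2\le CN .
\end{equation}

The function $L_a$ is invariant under sign changes of the columns of $J$. Hence $\E[L_a\mid J_a]=\E L_1$. Put $f_a=L_a-\E L_1$. For any function $F$ of $J$, and with $J'$ as in the definition of $\la\cdot\ra_{a,b,t}$,
\begin{equation}\label{eq:rep}
 \E[f_aF]=\int_0^1\sum_{k\ne a}\sum_i\E\big[D_{ki}L_a(J')\,D_{ki}F(J)\big]\,dt .
\end{equation}
To see this, expand both sides in the Fourier basis. A set with $j\ge1$ entries outside the row $a$ receives the weight $j\int_0^1t^{j-1}dt=1$ on the right. Sets with $j=0$ do not occur in $f_a$.

Define
\[ \Gamma_{ab}(t)=\sum_{k\ne a}\sum_iD_{ki}L_a(J')\,D_{ki}L_b(J).\]
By \eqref{eq:DL}, $|\Gamma_{ab}(t)|\le CN$ always. By Lemma \ref{lem:conc}, w.o.p. $\max_{k\ne a}\la z_k'^2\ra\le CN^{-2/5}$. Using \eqref{eq:DL}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:conc} again, we get w.o.p.
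\begin{equation}\label{eq:Gamma}
 \Gamma_{ab}(t)=\beta^2N\big\la(z\cdot z'-z_az_a')R\big\ra_{a,b,t}+O(N^{4/5})=N\one(a=b)\,p_N(t)q_N(t)+O(N^{4/5}),
\end{equation}
uniformly in $a,b,t$.

\subsection{Comparison of the maxima}

Clearly $\sigma_N\le C$. By Proposition \ref{prop:cavity}, whose proof uses only Lemma \ref{lem:conc} from this section, every limit point of $p_N(t)q_N(t)$ is at least $d\beta^2t(\mu_0-\rho)^4$. Fatou's lemma gives $\liminf\sigma_N>0$.

Let $\ell=N^{9/20}$ and $\ell'=\ell/\log N$. Fix a smooth function $\phi$ that decreases from $1$ to $0$ on $[0,1]$ and is constant outside this interval. For $x\in\R$ and $v\in\R^M$, put
\[ \Theta(v)=\phi\Big(\frac{\ell'\log\sum_ae^{v_a/\ell'}-x}{\ell}\Big),\qquad\pi_a(v)=\frac{e^{v_a/\ell'}}{\sum_be^{v_b/\ell'}} .\]
Direct differentiation gives $\sum_{a,b}|\partial_{ab}\Theta|\le C/(\ell\ell')$ and $|\partial_{abk}\Theta|\le CU_{abk}/(\ell\ell'^2)$, where
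\[ U_{abk}=\pi_a\pi_b\pi_k+\one(a=b)\pi_a\pi_k+\one(a=k)\pi_a\pi_b+\one(b=k)\pi_a\pi_b+\one(a=b=k)\pi_a .\]
The $U_{abk}$ sum to $5$. They change by bounded factors when $v$ moves by $O(1)$ in the maximum norm.

Let $v(s)=\sqrt s\,f+\sqrt{1-s}\,\sigma_N\sqrt N\,G$, with $G$ independent of $J$. Gaussian integration by parts gives
\begin{equation}\label{eq:path}
 \frac{d}{ds}\E\Theta(v(s))=\frac1{2\sqrt s}\sum_a\E[f_a\,\partial_a\Theta]-\frac{N\sigma_N^2}{2}\sum_a\E[\partial_{aa}\Theta].
\end{equation}
Flipping one entry of $J$ moves $v(s)$ by $O(1)$ in the maximum norm, so Taylor's formula gives
\[ \Big|D_e\partial_a\Theta-\sqrt s\sum_b\partial_{ab}\Theta\,D_eL_b\Big|\le\frac{Cs}{\ell\ell'^2}\sum_{b,k}U_{abk}|D_eL_b|\,|D_eL_k| .\]
By \eqref{eq:DL}, $\sum_e|D_eL_a(J')|\,|D_eL_b|\,|D_eL_k|\le CN$. We apply \eqref{eq:rep} with $F=\partial_a\Theta$ and then use \eqref{eq:Gamma}. The main term cancels the last term of \eqref{eq:path}, and we are left with
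\[ \big|\E\Theta(f)-\E\Theta(\sigma_N\sqrt NG)\big|\le C\Big(\frac{N^{4/5}}{\ell\ell'}+\frac{N}{\ell\ell'^2}\Big)\le CN^{-1/10}\log N .\]

Since $0\le\ell'\log\sum_ae^{v_a/\ell'}-\max_av_a\le C\ell$, it follows that
\[ \P\big(\max_af_a\le x\big)\le\P\big(\sigma_N\sqrt N\max_aG_a\le x+C\ell\big)+CN^{-1/10}\log N,\]
and the same holds with the two maxima exchanged. The density of $\max_aG_a$ is at most $C\sqrt{\log N}$. A shift by $C\ell$ therefore changes the Gaussian probability by at most $CN^{-1/20}\sqrt{\log N}$.

Finally, by Cond.~\ref{cond} and the symmetry $z\mapsto-z$, we have $Z=(1+O(e^{-cN}))\,2\sum_ae^{L_a}$ with probability at least $1-e^{-cN}$. So $|L-\max_aL_a|\le C\log N\le\ell$ on this event, and the theorem follows. \qed

\section{Technical details}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Estimates of this kind are due to \cite{BGP,BG}. We include a short proof. Here $C$ depends only on $\beta$. Let $J^i$ denote the $i$-th column of $J$. For fixed $\eta\in(0,1)$ and $d<1$, with probability at least $1-e^{-cN}$,
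\begin{equation}\label{eq:norms}
 \Big\|\frac{JJ^T}{N}-I\Big\|_{\rm op}\le C\sqrt d,\qquad\max_{|S|\le\eta N}\Big\|\frac1N\sum_{i\in S}J^i(J^i)^T\Big\|_{\rm op}\le C\Big(d+\eta\log\frac e\eta\Big).
\end{equation}
This follows from \cite[Theorems 4.4.5 and 4.6.1]{Ver} and a union bound over $S$.

\emph{Convexity.} We have
\[ \nabla^2\Phi=\beta\Big(I-\frac\beta N\sum_i\sech^2(\beta J^i\cdot z)\,J^i(J^i)^T\Big).\]
Since $\beta\sech^2(\beta\mu_*)<1$, we can fix $\zeta\in(0,\mu_*)$ with $\omega:=\beta\sech^2(\beta(\mu_*-\zeta))<1$. Let $z\in B_a$ and let $d$ be small. Then at most $2\rho^2N/\zeta^2$ indices satisfy $|J^i\cdot(z-\mu_*e_a)|>\zeta$, and all other indices satisfy $|J^i\cdot z|\ge\mu_*-\zeta$. Using \eqref{eq:norms} with $\eta=2\rho^2/\zeta^2$, we get
\[ \nabla^2\Phi\succeq\beta\Big(1-\omega-C\sqrt d-C\eta\log\frac e\eta\Big)I .\]
The coefficient is positive when $\rho$ and $d$ are small.

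\emph{Localization.} Let $w(x)=\beta x^2/2-\log\cosh\beta x$. Then $w(\mu_*)<0$, and $w(x)\ge w(\mu_*)+c_1(|x|-\mu_*)^2$ for some $c_1=c_1(\beta)>0$. With $X=J^1\cdot z$, we have $\E\Phi(z)=\E w(X)$. For $|z|\le3$, the Cauchy--Schwarz inequality and the bounded moments of $X$ give
\[ (|z|^2-\mu_*^2)^2+2\Big(|z|^4-\sum_az_a^4\Big)=\E(X^2-\mu_*^2)^2\le C\big(\E(|X|-\mu_*)^2\big)^{1/2}.\]
Since $\sum_az_a^4\le|z|^2\max_az_a^2$, the left side is small only near the points $\pm\mu_*e_a$. Hence $\E\Phi\ge w(\mu_*)+c_2$ on $\mathcal E\cap\{|z|\le3\}$, where $c_2>0$ depends only on $\beta$ and $\rho$.

The variable $\sup_{|z|\le3}(\E\Phi-\Phi)$ has mean at most $6\beta\sqrt{M/N}$, by symmetrization and contraction. It is a convex, $3\beta/\sqrt N$-Lipschitz function of $J$. So it is at most $C\sqrt d$ with probability at least $1-e^{-cN}$. For $|z|\ge3$ and small $d$, \eqref{eq:norms} and $\log\cosh x\le|x|$ give
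\[ \Phi(z)\ge\frac{\beta|z|^2}{10}\ge\frac{4\beta}5+\frac{\beta|z|^2}{90}.\]

On the other hand, $\Phi(\mu_*e_a)=w(\mu_*)$ and $\nabla^2\Phi\preceq\beta I$. Let $V$ be the volume of the ball of radius $\sqrt d$ around $\mu_*e_a$. For $d\le\rho^2$, Jensen's inequality on this ball gives
\[ \int_{B_a}e^{-N\Phi}\ge V\exp\big(-N(w(\mu_*)+\beta d/2)\big).\]
Both the volume of $\{|z|\le3\}$ and $\int e^{-\beta N|z|^2/90}dz$ are at most $V\exp(CNd\log(e/d))$. The second bound in Condition \ref{cond} follows once $d$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cavity}]
We use the cavity method, as in \cite{Tal98}. By changing the signs of columns, we may assume that $J_1=(1,\dots,1)$. Write $\la\cdot\ra$ and $\la\cdot\ra'$ for the averages under $\nu_1^J$ and $\nu_1^{J'}$. Pass to a further subsequence along which $\beta^2\E\la|z_\perp|^2\ra\to\bar p$, and put $\Delta=\bar p-p\ge0$. The bounds on $\mu$ and $p$ hold because $z\in B_1$.

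By Lemma \ref{lem:conc}, $\max_{k\ne1}|z_k|\to0$ and all overlaps converge in probability. The case $t=1$ covers two samples from the same system.

Integrate by parts in $z_k$, using a smooth cutoff that is supported in $B_1$ and equals $1$ on the concentric ball of radius $\rho/2$. By Condition \ref{cond}, up to errors that are exponentially small in expectation,
\begin{equation}\label{eq:zm}
 \la z_k\ra=\la m_k\ra,\qquad\la z_k^2\ra=\la z_km_k\ra+\frac1{\beta N}.
\end{equation}

\emph{Removing a site.} Let $\xi=(J_{kN})_{k\ne1}$ and $Y=\beta z_1+\beta\xi\cdot z_\perp$. Let $\la\cdot\ra_-$ be the average over $z$ with the factor $\cosh Y$ removed from the density. This measure does not depend on $\xi$, and
\[ \la\tau_N\ra=\frac{\la\sinh Y\ra_-}{\la\cosh Y\ra_-}.\]
For any event $E$ we have $\la\one_E\ra_-\le\la\one_E\ra\la\cosh Y\ra_-$, and all moments of $\la\cosh Y\ra_-$ are bounded. So the convergence of overlaps also holds for the cavity measures of both systems.

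Let $\bar z=\la z_\perp\ra_-$. For bounded vectors $v$,
\[ \E_\xi e^{\beta\xi\cdot v}=\exp\big(\beta^2|v|^2/2+O(|v|_\infty^2)\big).\]
Apply this to $v=z_\perp^1+z_\perp^2$, $v=z_\perp+\bar z$, and $v=2\bar z$. The second moments of $\la e^{\beta\xi\cdot z_\perp}\ra_-$ and $e^{\beta\xi\cdot\bar z+\Delta/2}$, and the expectation of their product, then all converge to $e^{\bar p+p}$. The difference of these two variables thus tends to $0$ in $L^2$, and the same holds with $-\xi$ in place of $\xi$. Therefore
\[ \la\tau_N\ra-\tanh(\beta\mu+\beta\xi\cdot\bar z)\to0\quad\text{in probability},\]
and likewise in the primed system.

By Lindeberg's theorem, $(\beta\xi\cdot\bar z,\beta\xi'\cdot\bar z')$ converges to a centered Gaussian vector with variances $p$ and covariance $tp_t$. By symmetry between sites, $q_N(t)=\E\la\tau_N\ra\la\tau_N\ra'$, and by \eqref{eq:zm}, $\mu_N=\E\la\tau_N\ra+o(1)$. This proves $q_t=\Psi(tp_t)$ and the first two equations of \eqref{eq:AGS}.

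\emph{Integrating by parts in the patterns.} For $e=(k,i)$ with $k\ne1$, and any function $F$ of $(J,J')$,
\[ \E[J_eF]=\E[D_eF+tD_e'F],\]
where $D_e'$ acts on $J_e'$. By \eqref{eq:zm},
\[ \frac{p_N(t)}{\beta^2}=\frac1N\sum_{k\ne1}\sum_i\E\big[J_{ki}\la\tau_i\ra\la z_k\ra'\big]+o(1).\]
We may replace the differences by derivatives. Indeed, the second derivatives are cubic in $z_k$ and $z_k'$, and $\sum_{k\ne1}|z_k|^3\to0$. The derivatives are
\[ \partial_{ki}\la\tau_i\ra=\beta\big(\la z_k\ra-\la\tau_i\ra\la z_k\tau_i\ra\big),\qquad\partial_{ki}'\la z_k\ra'=\beta\big(\la z_k^2\tau_i\ra'-\la z_k\ra'\la z_k\tau_i\ra'\big).\]
Summing over $k$ and $i$, and using the convergence of overlaps, we obtain
\begin{equation}\label{eq:pt}
 p_t=\beta(1-q)p_t+t\beta q_t\Delta .
\end{equation}

In the same way, the second identity in \eqref{eq:zm} and $\partial_{ki}\la z_k\tau_i\ra=\beta(\la z_k^2\ra-\la z_k\tau_i\ra^2)$ give
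\[ \bar p=d\beta+\beta(\bar p-pq).\]
Combining this with \eqref{eq:pt} at $t=1$, we find
\[ (1-\beta(1-q))\Delta=d\beta .\]
Since $\Delta\ge0$, this shows that $1-\beta(1-q)>0$. Substituting $\Delta$ into \eqref{eq:pt} gives $p_t=\kappa tq_t$. At $t=1$, this is the last equation of \eqref{eq:AGS}.
\end{proof}

\end{document}
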